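\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\W}{\textsf{W}[1]}
\newcommand{\SA}{\textsc{SA}}
\newcommand{\Coef}{\textsc{Coefficient}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\bag}{\mathsf{bag}}
\newcommand{\cone}{\mathsf{cone}}
\newcommand{\adh}{\mathsf{adh}}
\newcommand{\hG}{\widehat{\Gamma}}

\title{A Parameterized Dichotomy for List Allocation\\ with Prescribed Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\textsc{List Allocation}, \textsc{Minimum Bisection} and \textsc{Unique Label Cover} are fixed-parameter tractable in the number of violated constraints. We determine how far this tractability extends when the sizes of the parts are prescribed. Let $\Gamma$ be any finite set of non-negative integer cost functions on any finite domain. We consider the problem of finding an assignment of cost $k$ in which every value receives a prescribed total weight, the weights being given in unary. We prove that this problem is either in \FPT\ or \W-hard, according to a simple condition on pairs of values. The same condition classifies \textsc{MinCSP} with prescribed sizes, and the computation of the $k$-th low-temperature coefficient of a partition function with external fields. In particular, we characterize the digraphs $H$ for which list homomorphism to $H$ with prescribed sizes and $k$ deleted arcs is in \FPT. All tractable cases reduce to one counting problem, on \emph{rigid networks}, which we solve by a cluster expansion inside the bags of an unbreakable tree decomposition.
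\end{abstract}

\section{Introduction}

In \textsc{Minimum Bisection} one has to split the vertices of a graph into two halves with at most $k$ edges between them. Each edge asks its ends to be equal, $k$ of these requests may be refused, and the size of each side is fixed in advance.

Without the size requirement, many problems of this shape are known to be in \FPT. Marx~\cite{Marx} proved this for \textsc{Multiway Cut}. Chitnis et al.~\cite{CCHPP} proved it for \textsc{Unique Label Cover}, using randomized contractions. Kim, Paul, Sau and Thilikos~\cite{KPST} adapted that technique to \textsc{List Allocation}, and derived algorithms for \textsc{Min-Max Multiway Cut} and \textsc{Bounded List Digraph Homomorphism}. Sizes needed a further tool, the unbreakable tree decompositions of Cygan et al.~\cite{CLPPS}. The resulting algorithm for \textsc{Minimum Bisection} was improved in~\cite{lean} and recently made single-exponential~\cite{AKW,Kumabe}. Other bipartition problems were treated in~\cite{LSSZ}.

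These results concern one problem at a time. Here we allow arbitrary constraints on an arbitrary finite domain, and we find all the cases in which prescribed sizes and $k$ violations can be handled together.

\subsection{Sized Allocation}

A \emph{cost function} on a finite set $D$ is a function $f:D^r\to\N$, and a \emph{language} is a finite set $\Gamma$ of cost functions. A relation is identified with the function that is $0$ on its tuples and $1$ elsewhere. In \textsc{Sized Allocation}, or $\SA(\Gamma)$, we are given weighted variables with lists, and constraints that apply functions of $\Gamma$ to them. We ask for an assignment of total cost exactly $k$ in which each value receives a prescribed weight. The variant $\SA^{\le}(\Gamma)$ asks for cost at most $k$. Formal definitions are in Subsection~\ref{sec:problem}.

To state the criterion we first break up sums. A \emph{zero} of $f$ is a tuple of cost $0$. We say that $f$ \emph{splits} if its coordinates can be divided into two non-empty sets so that $f(x,y)=f_1(x)+f_2(y)$. If $f$ has a zero $(x_0,y_0)$, we can take $f_1=f(\cdot,y_0)$ and $f_2=f(x_0,\cdot)$. By repeating this, we write every function of $\Gamma$ that has a zero as a sum of \emph{parts} that have zeros and do not split. Let $\hG$ be the set of parts of arity at least two. For a relation, this only discards the coordinates on which it does not depend.

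Let $f\in\hG$ and let $i$ be a coordinate of $f$. A value is \emph{live} at $(f,i)$ if it is the $i$-th entry of some zero of $f$. Two values are \emph{twins} at $(f,i)$ if exchanging one for the other in coordinate $i$ never changes $f$. A pair $\{a,b\}$ of distinct values is
\begin{itemize}
\item \emph{loose} if some $f\in\hG$ has two zeros that agree in one coordinate and have the entries $a$ and $b$ in another;
\item \emph{separated} if, at some $(g,j)$ with $g\in\hG$, both $a$ and $b$ are live and they are not twins.
\end{itemize}
We call $\Gamma$ \emph{coherent} if no pair is both loose and separated.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a language on a finite domain $D$. If $\Gamma$ is coherent, then the solutions of an instance of $\SA(\Gamma)$ of size $N$ can be counted in $F(k)\cdot N^{O(|D|)}$ steps, for a computable function $F$. Otherwise $\SA(\Gamma)$ is \W-hard.
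\end{theorem}

For relations the criterion also classifies the usual minimization problem.

\begin{theorem}\label{thm:min}
Let $\Gamma$ be a finite set of relations on a finite domain. Then $\SA^{\le}(\Gamma)$ is in \FPT\ if $\Gamma$ is coherent, and is \W-hard otherwise.
\end{theorem}

Both hardness statements hold without lists. If $\Gamma$ contains the equality relation, that is, if it extends the language of \textsc{Minimum Bisection}, they also hold with unit weights.

A third form of the dichotomy has no size constraints. In $\Coef(\Gamma)$ each variable $v$ comes with a \emph{field} $\lambda_v:D\to\N$, and the task is to compute the coefficient of $s^k$ in the partition function $\sum_\chi s^{\cost(\chi)}\prod_v\lambda_v(\chi(v))$.

\begin{theorem}\label{thm:coef}
$\Coef(\Gamma)$ can be solved in $F(k)\cdot N^{O(1)}$ steps if $\Gamma$ is coherent. Otherwise it is \W-hard under Turing reductions.
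\end{theorem}

The closest earlier classification is that of Bulatov and Marx~\cite{BM}, who settled the case $k=0$ with unit weights for all finite sets of relations. The boundary moves once violations are allowed. For example, let $D=\{1,2,3\}$ and let $\Gamma$ consist of equality and of the equivalence relation with classes $\{1,2\}$ and $\{3\}$. For each fixed $k$, the problem $\SA^\le(\Gamma)$ is solved in polynomial time by guessing the violated constraints and doing dynamic programming over connected components. But $\{1,2\}$ is loose and separated, so the problem is \W-hard, even with unit weights. Each of the two relations alone is coherent.

Without sizes or fields, a parameterized dichotomy for Boolean relations was proved by Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{KKPW}. That problem has more tractable cases than ours, and we do not classify it on larger domains. To our knowledge, no classification with prescribed sizes was known for the parameter $k$.

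\subsection{List Digraph Homomorphism}

Fix a digraph $H$. Hell and Rafiey~\cite{HR} classified the list homomorphism problem to $H$, and Chitnis, Egri and Marx~\cite{CEM} initiated the study of its deletion version for undirected $H$. Theorem~\ref{thm:min} gives a full answer for arc deletion with prescribed sizes. The input digraph may have parallel arcs.

\begin{corollary}\label{cor:digraph}
Consider the problem of deleting at most $k$ arcs from a vertex-weighted digraph so that it has a list homomorphism to $H$ in which each vertex of $H$ receives a prescribed weight. It is in \FPT\ if $H$ has the following property, and \W-hard otherwise.
\begin{quote}
$(*)$ If two vertices have a common in-neighbour or a common out-neighbour, then their out-neighbourhoods are equal or one of them is empty, and likewise for their in-neighbourhoods.
\end{quote}
\end{corollary}

\begin{proof}
If the arc relation of $H$ is non-empty and depends on both coordinates, it is the only member of $\hG$, and $(*)$ restates coherence. Otherwise $\hG$ is empty and $(*)$ holds.
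\end{proof}

\subsection{Rigid networks}

All our algorithms come from one counting problem. A \emph{network} has \emph{nodes}, each with a finite set of states, and \emph{factors}. A factor has a \emph{scope}, which is a set of nodes, and a \emph{table}, which gives a number in $\N$ to each tuple of states on the scope. Some of these tuples are declared \emph{regular}. The network is \emph{rigid} if any two distinct regular tuples of the same factor differ in every coordinate. The \emph{weight} of an assignment of states is the product of the table entries that it selects. Its \emph{defect} is the number of factors on which it is not regular. Let $W_j$ be the total weight of the assignments of defect $j$.

\begin{theorem}\label{thm:rigid}
Given a rigid network of size $N$ with at most $d$ states per node and scopes of size at most $r$, one can compute $W_0,\dots,W_k$ in $F(k,d,r)\cdot N^{O(1)}$ steps, for a computable function $F$.
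\end{theorem}

This also strengthens the three tractability results of~\cite{KPST}, at the price of a worse running time.

\begin{corollary}\label{cor:cuts}
The solutions of the following problems can be counted in \FPT\ time:
\begin{itemize}
\item \textsc{List Allocation} with $r$ boxes and $w$ crossing edges, parameterized by $r+w$;
\item \textsc{Min-Max Multiway Cut} with $r$ terminals and bound $\ell$, parameterized by $r+\ell$;
\item \textsc{Bounded List Digraph Homomorphism} with $r$ host vertices and at most $\ell$ crossing arcs, parameterized by $r+\ell$.
\end{itemize}
For each fixed $r$, this remains true when the weights of all parts are prescribed.
\end{corollary}

The proof of Theorem~\ref{thm:rigid} uses the decomposition of~\cite{CLPPS} and the algorithm for \textsc{Unique Label Cover} of~\cite{CCHPP}. Counting over unbreakable decompositions was done for bisections by Anand, Kipouridis and W\k{e}grzycki~\cite{AKW}, and their algorithm is much faster than ours on that problem. Inside a bag we truncate the logarithm of a partition function. This device is taken from work on approximate counting~\cite{PR,HPR}.

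\section{Preliminaries and the definition of Sized Allocation}

\subsection{Tuples and zeros}

We write $\N=\{0,1,2,\dots\}$. For a tuple $z$, the tuple $z[i\leftarrow c]$ is obtained by replacing the $i$-th entry with $c$. The \emph{distance} between two tuples is the number of coordinates in which they differ. A \emph{hybrid} of $z$ and $z'$ takes each of its entries from $z$ or from $z'$. Two distinct zeros of $f$ form a \emph{minimal pair} if none of their other hybrids is a zero.

\begin{observation}\label{obs:minimal}
Let $z,z'$ be zeros of $f$ with $z_i\ne z'_i$. Then $f$ has a minimal pair that consists of hybrids of $z$ and $z'$ and has $i$-th entries $z_i$ and $z'_i$.
\end{observation}

Indeed, among the pairs of zeros that are hybrids of $z,z'$ and have these $i$-th entries, take one at minimum distance. Any further zero among its hybrids would give a closer pair.

\subsection{Definitions about graphs}

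In a rooted tree decomposition, $\bag(p)$ is the bag of the node $p$, and $\cone(p)$ is the union of the bags of $p$ and its descendants. The set $\adh(p)$ is the intersection of $\bag(p)$ with the bag of the parent of $p$, and is empty at the root. We use three known results.

\begin{proposition}[{Cygan et al.~\cite[Theorem 3.1 of the arXiv version]{CLPPS}}]\label{prop:dec}
Given a connected $n$-vertex graph $G$ and $K\in\N$, one can compute in $2^{O(K^2)}n^{O(1)}$ steps a rooted tree decomposition with at most $n$ nodes such that, for some $q=2^{O(K)}$ and every node $p$:
\begin{enumerate}
\item $\cone(p)\setminus\adh(p)$ induces a connected graph, and its neighbourhood is $\adh(p)$;
\item $|\adh(p)|\le q$;
\item if $\cone(p)$ is partitioned into two sets joined by at most $K$ edges, then one of them contains at most $q$ vertices of $\bag(p)$.
\end{enumerate}
\end{proposition}

In~\cite{CLPPS} the third property is stated for separations of $G[\cone(p)]$ of order at most $K$. The form above follows after adding $K$ to $q$.

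\begin{proposition}[Chitnis et al.~\cite{CCHPP}]\label{prop:ulc}
Suppose that each vertex of an $n$-vertex graph has a list of at most $d$ labels, and each edge has a partial bijection between the lists of its ends. In $2^{O(K^2\log d)}n^{O(1)}$ steps one can find a labelling that violates at most $K$ of these bijections, or report that there is none.
\end{proposition}

\begin{proposition}[Cai~\cite{Cai}]\label{prop:clique}
\textsc{Clique}, parameterized by the size of the clique, is \W-hard on regular graphs.
\end{proposition}

\subsection{The sized allocation problem}\label{sec:problem}

A \emph{constraint} is a function of $\Gamma$ applied to a tuple of variables. The \emph{cost} of an assignment $\chi$ is the sum of the values of all constraints under $\chi$.

\begin{center}
\fbox{\begin{minipage}{14cm}
\textsc{Sized Allocation} over $\Gamma$ \ ($\SA(\Gamma)$)\\
\textsl{Input:} Variables $V$, a multiset of constraints, lists $L:V\to2^D$, weights $\omega:V\to\N$ in unary, a function $\beta:D\to\N$, and $k\in\N$.\\
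\textsl{Parameter:} $k$.\\
\textsl{Question:} Is there a map $\chi:V\to D$ such that
\begin{enumerate}
\item $\chi(v)\in L(v)$ for every $v\in V$,
\item $\sum_{v:\chi(v)=a}\omega(v)=\beta(a)$ for every $a\in D$, and
\item $\cost(\chi)=k$?
\end{enumerate}
\end{minipage}}
\end{center}

In $\SA^\le(\Gamma)$ the last condition is $\cost(\chi)\le k$. Fields and table entries are written in binary. We will often let them be polynomials in an indeterminate, with coefficients in $\N$. The answer is then a polynomial too, and we recover it by evaluation at positive integers and interpolation.

\begin{lemma}\label{lem:sizes}
The solutions of an instance of $\SA(\Gamma)$ can be counted in $N^{O(|D|)}$ steps with an oracle for $\Coef(\Gamma)$, queried with the same $k$.
\end{lemma}

\begin{proof}
Identify $D$ with $\{0,\dots,|D|-1\}$ and let $B=1+\sum_v\omega(v)$. We may assume that $\beta(a)<B$ for all $a$. Put $\lambda_v(a)=x^{\omega(v)B^a}$ if $a\in L(v)$, and $\lambda_v(a)=0$ otherwise. The answer to $\Coef(\Gamma)$ is a polynomial in $x$ of degree less than $B^{|D|}$. The number of solutions is its coefficient at the exponent $\sum_a\beta(a)B^a$.
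\end{proof}

It therefore suffices to prove the algorithm for $\Coef(\Gamma)$, and hardness for $\SA(\Gamma)$ and $\SA^\le(\Gamma)$.

\section{Main reductions}

Subsections~\ref{sec:cuts} and~\ref{sec:coherent} reduce the tractable problems to rigid networks. The other three subsections reduce \textsc{Clique} to every language that is not coherent.

\subsection{Cut and homomorphism problems}\label{sec:cuts}

\begin{proof}[Proof of Corollary~\ref{cor:cuts}]
Make each vertex a node with states $1,\dots,r$. Express its list by a unary factor in which every state is regular. Make each edge or arc a factor whose regular tuples are the pairs $(a,a)$. The network is rigid, and the defect is the number of crossing edges.

\textsc{List Allocation} prescribes the number $\alpha(a,b)$ of edges between each two boxes $a\ne b$, and these numbers add up to $w$. Number the pairs $\{a,b\}$ by $\pi(a,b)=0,1,2,\dots$ Give $(a,a)$ the entry $1$, and give $(a,b)$ the entry $s^{(w+1)^{\pi(a,b)}}$. The number of solutions is the coefficient of $W_w$ at the exponent $\sum\alpha(a,b)(w+1)^{\pi(a,b)}$.

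For \textsc{Min-Max Multiway Cut}, give the terminals distinct one-element lists, as in~\cite{KPST}. Then add up the counts over all $\alpha$ under which at most $\ell$ edges leave each box. For \textsc{Bounded List Digraph Homomorphism}, use the adjacency matrix of the host as the table and compute $W_0+\dots+W_\ell$.

Prescribed weights are handled by the unary factors, as in Lemma~\ref{lem:sizes}.
\end{proof}

\subsection{Coherent languages}\label{sec:coherent}

\begin{lemma}\label{lem:coherent}
If $\Gamma$ is coherent, then $\Coef(\Gamma)$ can be solved in $F(k)\cdot N^{O(1)}$ steps.
\end{lemma}

\begin{proof}
Let $r$ be the maximum arity in $\Gamma$. If more than $k$ constraints have a function without zeros, the answer is $0$. Otherwise, branch on the values of the at most $kr$ variables in such constraints. In each branch, enforce the chosen values through the fields, remove these constraints, and subtract their cost from $k$. Then replace every remaining constraint by its parts. Let $u_v(a)$ be the total cost of the unary parts on $v$ when $v$ has value $a$. All other constraints now use functions of $\hG$.

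A \emph{position} is a pair $\tau=(f,i)$, where $f\in\hG$ and $i$ is a coordinate of $f$. Being twins at $\tau$ is an equivalence relation on $D$. In each of its classes either all values are live at $\tau$ or none is, and we call the class live in the first case. We build a network as follows.
\begin{itemize}
\item There is a node $(v,\tau)$ whenever the variable $v$ occurs at the position $\tau$ in some constraint. Its states are the twin classes at $\tau$.
\item A constraint $f(v_1,\dots,v_m)$ gives a factor on the nodes $(v_i,(f,i))$. The value of $f$ depends only on the twin classes of its arguments, and the table entry is $s$ raised to this value. A tuple is regular if the value is $0$.
\item A variable $v$ gives a factor on all its nodes. The entry of a tuple $(C_\tau)_\tau$ is
\[
\sum_{a\in\bigcap_\tau C_\tau}\lambda_v(a)\,s^{u_v(a)}.
\]
The tuple is regular if the intersection is non-empty and every $C_\tau$ is live. (If $v$ has no nodes, the intersection is $D$.)
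\end{itemize}
The scopes have size bounded in terms of $\Gamma$.

We check that the network is rigid. Let $z,z'$ be zeros of $f$ whose $i$-th entries are twins. Then $z$ and $z'[i\leftarrow z_i]$ are zeros that agree in coordinate $i$. So for each $j\neq i$ the values $z_j,z'_j$ are equal or form a loose pair. Both are live at $(f,j)$, so by coherence they are twins there. Thus two regular tuples of a constraint that agree in one coordinate are equal.

Next take two regular tuples of a variable that have the same class at $\tau=(f,i)$. Let $a$ and $b$ be values in the two intersections. If $a=b$, the tuples are equal. Otherwise, take a zero $z$ of $f$ with $z_i=a$. Then $z[i\leftarrow b]$ is a zero as well, and $f$ has arity at least two, so $\{a,b\}$ is loose. Both values are live at every position of the variable, so they are twins at each of them. Again the tuples are equal.

Every assignment $\chi$ of the variables determines states for the nodes. The weight of an assignment of states is the sum of $s^{\cost(\chi)}\prod_v\lambda_v(\chi(v))$ over the $\chi$ that determine it. Suppose that $\cost(\chi)\le k$. Then at most $k$ constraint factors are irregular. A variable whose factor is irregular has a value that is not live at one of its positions, so it occurs in a constraint of positive cost. Hence the defect is at most $k(r+1)$.

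The required number is therefore the coefficient of $s^k$ in $W_0+\dots+W_{k(r+1)}$. This polynomial has degree $O(N)$, and Theorem~\ref{thm:rigid} allows us to interpolate it.
\end{proof}

\subsection{Classes, groups and cliques}

The hardness proofs prescribe several quantities at once. In a \emph{coloured instance}, the variables are divided into a bounded number of \emph{classes}. For each class and each value, the number of variables of the class with that value is prescribed. The constraints are divided into a bounded number of \emph{groups}, and the cost of each group is prescribed exactly. The bounds on the numbers of classes and groups depend only on $\Gamma$.

\begin{lemma}\label{lem:colour}
A coloured instance can be transformed in polynomial time into an equivalent instance of $\SA(\Gamma)$ with positive weights and all lists equal to $D$. Its parameter is bounded in terms of the prescribed costs. If a coloured instance has no groups and only asks for cost at most $k$, it can be transformed in the same way into an instance of $\SA^\le(\Gamma)$ with parameter $k$.
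\end{lemma}

\begin{proof}
Let $m_1,\dots,m_c\in\N$. Choose distinct primes $p_1,\dots,p_c$ larger than every $m_h$, and let $M$ be their product. For fixed $c$, we can take $M$ polynomial in $\max_h m_h$. Suppose that $x_1,\dots,x_c\in\N$ satisfy
\[
\sum_h\frac M{p_h}x_h=\sum_h\frac M{p_h}m_h .
\]
Then $x_h\equiv m_h\pmod{p_h}$, so $x_h\ge m_h$ for every $h$. It follows that $x_h=m_h$ for every $h$.

Use this once for the classes, with primes larger than the number of variables, by giving weight $M/p_h$ to the variables of class $h$. Use it again for the groups, with primes larger than the prescribed costs, by repeating each constraint of group $h$ exactly $M/p_h$ times.
\end{proof}

If $\Gamma$ contains equality, a variable of weight $\omega$ can then be replaced by $\omega$ variables of weight one, joined along a path by $k+1$ copies of each equality constraint. This justifies the remark on unit weights after Theorem~\ref{thm:min}.

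A class with a single variable acts as a constant. Each function of $\hG$ arises from a function of $\Gamma$ by putting constants in some coordinates. We may therefore use constants and functions of $\hG$ in coloured instances.

For the rest of this section, $Q$ is a $\Delta$-regular graph on $n$ vertices in which we look for a clique of size $\kappa$, where $2\le\kappa\le\Delta+1$. Put $T=\kappa(\kappa-1)$. An \emph{incidence} is a pair $(p,e)$, where $p$ is an end of the edge $e$.

Suppose that $Q$ has such a clique. We call its $\kappa$ vertices, its $T/2$ edges, and the $T$ incidences of these edges \emph{selected}. There are $\kappa\Delta-T$ unselected incidences at selected vertices, and $(n-\kappa)\Delta$ incidences at the other vertices.

Each reduction below describes an \emph{intended assignment}. When a tuple of variables is attached to every vertex, every edge, or every incidence, each coordinate of these tuples forms one class. The number of times that the intended assignment uses a value in a class depends only on $n$, $\Delta$ and $\kappa$. These are the numbers that we prescribe, whether or not the clique exists. In particular, a variable can only take values that the intended assignment uses in its class.

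For the converse direction we will always use the following fact.

\begin{observation}\label{obs:clique}
Let $C$ be a set of $\kappa$ vertices and $E'$ a set of at most $T/2$ edges. If there are $T$ incidences $(p,e)$ with $p\in C$ and $e\in E'$, then $C$ is a clique.
\end{observation}

\subsection{Skew functions}

Call $g\in\hG$ \emph{skew} if it has two zeros at distance one whose differing entries are not twins at that coordinate.

\begin{lemma}\label{lem:skew}
If $\hG$ contains a skew function, then $\SA(\Gamma)$ is \W-hard. If moreover $\Gamma$ consists of relations, then so is $\SA^\le(\Gamma)$.
\end{lemma}

\begin{proof}
Write the coordinate in question first. There are values $a,b$ and tuples $y^0,y^*$ with
\[
g(a,y^0)=g(b,y^0)=0\qquad\text{and}\qquad g(a,y^*)>g(b,y^*).
\]
Choose $a,b,y^0,y^*$ so that the distance between $y^0$ and $y^*$ is minimum. Let $y\notin\{y^0,y^*\}$ be a hybrid of these two tuples. Then $g(a,y)=g(b,y)$, since otherwise $y$ could replace $y^*$, possibly after exchanging $a$ and $b$. This common value is positive, since otherwise $y$ could replace $y^0$.

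Attach a variable $x_p$ to each vertex $p$ of $Q$, and a tuple of variables $y_e$ to each edge $e$. The intended assignment has $x_p=b$ and $y_e=y^*$ on selected vertices and edges, and $x_p=a$ and $y_e=y^0$ elsewhere. In any assignment with the prescribed numbers, the set $C=\{p:x_p=b\}$ has size $\kappa$ and every $y_e$ is a hybrid of $y^0$ and $y^*$. Since $y^0\neq y^*$, the set $E'=\{e:y_e=y^*\}$ has size at most $T/2$.

For $\SA(\Gamma)$ we use two groups. For each incidence $(p,e)$, the first group contains $g(a,y_e)$ and the second contains $g(x_p,y_e)$. Their prescribed costs are $T\,g(a,y^*)$ and $T\,g(b,y^*)$, which the intended assignment attains. In any assignment with the prescribed numbers, the difference between the two costs is $g(a,y^*)-g(b,y^*)$ times the number of incidences with $p\in C$ and $e\in E'$. So in a solution there are $T$ such incidences, and $C$ is a clique.

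If $\Gamma$ consists of relations, then $g(b,y^*)=0$. Keep only the constraints $g(x_p,y_e)$ and put $k=0$. The intended assignment is a solution. In any solution each $y_e$ equals $y^0$ or $y^*$, so $|E'|=T/2$, and both ends of every edge of $E'$ lie in $C$.
\end{proof}

\subsection{The remaining incoherent languages}

Assume now that $\Gamma$ is not coherent and that $\hG$ has no skew function. Take a pair of values that is loose and separated. Since it is loose, Observation~\ref{obs:minimal} gives $f\in\hG$ and a minimal pair $z^0,z^1$ of $f$ that has these two values in some coordinate and agrees in another. Let $S$ be the set of coordinates in which $z^0$ and $z^1$ differ.

For each $i\in S$, we fix $g\in\hG$, a minimal pair $s^0,s^1$ of $g$ at distance at least two, and a coordinate $j$ with $s^0_j=z^0_i$ and $s^1_j=z^1_i$. If $|S|\ge2$, we take $f$ and $z^0,z^1$ themselves. If $S=\{i\}$, then $\{z^0_i,z^1_i\}$ is our separated pair, and we apply Observation~\ref{obs:minimal} to two zeros that witness this. The resulting pair has distance at least two because no function is skew.

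For $\varepsilon\in\{0,1\}$ and $c\in D$, put $\gamma_i(\varepsilon,c)=g(s^\varepsilon[j\leftarrow c])$. Then
\begin{equation}\label{eq:gamma}
\gamma_i(\varepsilon,z^\varepsilon_i)=0\qquad\text{and}\qquad\gamma_i(\varepsilon,z^{1-\varepsilon}_i)>0 .
\end{equation}
Call $(i,c)$ \emph{admissible} if $c=z^0_i$, or if $c\notin\{z^0_i,z^1_i\}$ and $\gamma_i(1,c)\le\gamma_i(0,c)$. We are free to exchange the superscripts $0$ and $1$ throughout.

\paragraph{The common construction.}
Let $(i,c)$ be admissible and let $g,s^0,s^1,j$ be the objects fixed for $i$. Write $a=z^0_i$, $b=z^1_i$ and $\gamma=\gamma_i(1,c)$.
\begin{itemize}
\item Each vertex $p$ gets two tuples of variables $x_p$ and $x'_p$, which share the single variable $x_{p,i}=x'_{p,j}$. It also gets the \emph{vertex constraints} $f(x_p)$ and $g(x'_p)$. The intended value of $(x_p,x'_p)$ is $(z^1,s^1)$ if $p$ is selected, and $(z^0,s^0)$ otherwise.
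\item Each incidence $(p,e)$ gets a variable $v_{p,e}$ and the \emph{copy constraint} $g(x'_p[j\leftarrow v_{p,e}])$. The intended value of $v_{p,e}$ is $c$ if the incidence is selected, and the value of $x_{p,i}$ otherwise.
\end{itemize}
Under the intended assignment the vertex constraints cost $0$ and the copy constraints cost $T\gamma$.

\begin{lemma}\label{lem:marks}
Take an assignment with the prescribed numbers in which the vertex constraints cost $0$ and the copy constraints cost at most $T\gamma$. Then the copy constraints cost exactly $T\gamma$, and:
\begin{enumerate}
\item $x_p=z^1$ on a set $C$ of $\kappa$ vertices, and $x_p=z^0$ on the others;
\item there are exactly $T$ incidences with $v_{p,e}\ne x_{p,i}$, and each of them has $p\in C$ and $v_{p,e}=c$.
\end{enumerate}
\end{lemma}

We call these $T$ incidences \emph{marked}.

\begin{proof}
The tuple $x_p$ is a hybrid of $z^0,z^1$ and a zero of $f$, so it equals $z^0$ or $z^1$. Likewise $x'_p$ equals $s^0$ or $s^1$. The shared variable forces the same superscript in both, and it takes the value $b$ exactly $\kappa$ times. This proves the first statement.

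There are $\kappa\Delta$ incidences at vertices of $C$, and exactly $\kappa\Delta-T$ of all the variables $v_{p,e}$ have value $b$.

Suppose that $c=a$. Then at least $T$ incidences at $C$ have $v_{p,e}=a$, and each costs $\gamma>0$. So there are exactly $T$ of them and all other copy constraints cost $0$. By~\eqref{eq:gamma}, all other incidences have $v_{p,e}=x_{p,i}$.

Suppose that $c\ne a$. Exactly $T$ incidences have $v_{p,e}=c$, and by admissibility each costs at least $\gamma$. So all other copy constraints cost $0$, and by~\eqref{eq:gamma} their incidences have $v_{p,e}=x_{p,i}$. The value $b$ is thus used $\kappa\Delta$ times, minus the number of incidences at $C$ with value $c$. Hence all $T$ incidences with value $c$ are at $C$.
\end{proof}

It remains to force the marked incidences to pair up along edges. This is where we use that $f$ has a coordinate outside $S$ and does not split.

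\begin{lemma}\label{lem:relhard}
Under the assumptions of this subsection, if $\Gamma$ consists of relations, then $\SA^\le(\Gamma)$ is \W-hard.
\end{lemma}

\begin{proof}
Since $f$ does not split, it depends on each coordinate, so every coordinate has at least two twin classes. As $f$ is not skew, replacing an entry of a zero by a value that is not its twin never gives a zero.

Pick $i\in S$. If $|S|\ge2$, let $c=z^0_i$. If $S=\{i\}$, then $z^0_i$ and $z^1_i$ are twins at $(f,i)$. In that case let $c$ be a value that is not their twin, and exchange the superscripts if needed. In both cases $(i,c)$ is admissible and $f(z^1[i\leftarrow c])=1$.

Pick a coordinate $l\notin S$ and a value $y^*$ that is not a twin of $z^0_l=z^1_l$ at $(f,l)$. Then $f(z^\varepsilon[l\leftarrow y^*])=1$ for both $\varepsilon$. Let $\eta=f(z^1[i\leftarrow c][l\leftarrow y^*])\in\{0,1\}$.

Add to the common construction a variable $y_e$ for each edge, with intended value $y^*$ if $e$ is selected and $z^0_l$ otherwise. For each incidence add the constraint $f(x_p[i\leftarrow v_{p,e}][l\leftarrow y_e])$. Put $k=(T+1)T\gamma+T\eta$. Repeat each copy constraint $T+1$ times and each vertex constraint $k+1$ times. The intended assignment has cost $k$.

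Conversely, take an assignment with the prescribed numbers and cost at most $k$. Since $T\eta<T+1$, Lemma~\ref{lem:marks} applies, and the new constraints cost at most $T\eta$. The set $E'=\{e:y_e=y^*\}$ has $T/2$ edges, and so $T$ incidences. Let $m$ of these incidences be marked. An incidence that is marked or has its edge in $E'$, but not both, costs $1$. So the new constraints cost $m\eta+2(T-m)$. This is at most $T\eta$ only if $m=T$. By Observation~\ref{obs:clique}, $C$ is a clique.
\end{proof}

For general cost functions the pairing need not be the cheapest option. We enforce it through an exact second difference instead.

\begin{lemma}\label{lem:valhard}
Under the assumptions of this subsection, $\SA(\Gamma)$ is \W-hard.
\end{lemma}

\begin{proof}
Write the arguments of $f$ as $(\alpha,y)$, with $\alpha\in D^S$. Let $y^0$ be the common part of $z^0$ and $z^1$ outside $S$. Since $f$ does not split, there is a $y$ for which
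\[
I_y(\alpha)=f(\alpha,y)-f(\alpha,y^0)
\]
is not constant in $\alpha$.

For $i\in S$ and $c\in D$, define $\varepsilon(i,c)$ as follows. If $c=z^\varepsilon_i$, it is $1-\varepsilon$. Otherwise it is an $\varepsilon$ that minimizes $\gamma_i(\varepsilon,c)$. A \emph{move} replaces an entry $c$ in coordinate $i$ by $z^{\varepsilon(i,c)}_i$. Moves and their inverses connect all of $D^S$, so some move changes $I_y$. Let it be the move for $(i,c)$. After exchanging the superscripts if needed, $\varepsilon(i,c)=1$, and then $(i,c)$ is admissible.

Write the arguments of $f$ as (coordinate $i$, the rest of $S$, the coordinates outside $S$). With $b=z^1_i$, we have shown that
\[
J(u,y)=f(c,u,y)-f(c,u,y^0)-f(b,u,y)+f(b,u,y^0)
\]
is not identically zero. Choose $y^*$ as close to $y^0$ as possible such that $J(\cdot,y^*)$ is not identically zero. Note that $y^*\ne y^0$. Then choose $u^*$ to maximize $|J(u,y^*)|$.

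Extend the common construction for $(i,c)$ by the following variables.
\begin{itemize}
\item A tuple $y_e$ for each edge. Its intended value is $y^*$ if $e$ is selected, and $y^0$ otherwise.
\item A tuple $u_{p,e}$ for each incidence. Its intended value is $u^*$ if the incidence is selected, and the restriction of $x_p$ to $S\setminus\{i\}$ otherwise.
\end{itemize}
The vertex constraints form a group of cost $0$, and the copy constraints form a group of cost $T\gamma$. There are four further groups. Each has one constraint per incidence:
\[
\begin{array}{c|c}
\text{constraint}&\text{prescribed cost of the group}\\\hline
f(v_{p,e},u_{p,e},y_e)&T\,f(c,u^*,y^*)\\
f(v_{p,e},u_{p,e},y^0)&T\,f(c,u^*,y^0)\\
f(x_{p,i},u_{p,e},y_e)&T\,f(b,u^*,y^*)\\
f(x_{p,i},u_{p,e},y^0)&T\,f(b,u^*,y^0)
\end{array}
\]
Under the intended assignment, all four constraints of an unselected incidence are evaluated at $z^0$ or $z^1$. So the intended assignment is a solution.

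Conversely, take a solution. Lemma~\ref{lem:marks} applies. Add the costs of the four groups with the signs $+,-,-,+$. An unmarked incidence has $v_{p,e}=x_{p,i}$ and contributes $0$. A marked incidence contributes $J(u_{p,e},y_e)$. Hence
\[
\sum_{(p,e)\text{ marked}}J(u_{p,e},y_e)=T\,J(u^*,y^*).
\]
Each $y_e$ is a hybrid of $y^0$ and $y^*$. By the choice of $y^*$, a term of the sum is zero unless $y_e=y^*$. By the choice of $u^*$, no term exceeds $|J(u^*,y^*)|$ in absolute value. There are $T$ terms, so all of them are non-zero. Thus every marked incidence has its edge in $E'=\{e:y_e=y^*\}$, a set of at most $T/2$ edges. By Observation~\ref{obs:clique}, $C$ is a clique.
\end{proof}

In each of these reductions the parameter is bounded in terms of $\kappa$. Proposition~\ref{prop:clique} and Lemmata~\ref{lem:colour}, \ref{lem:skew}, \ref{lem:relhard} and~\ref{lem:valhard} give the hardness statements of Theorems~\ref{thm:main} and~\ref{thm:min}. By Lemma~\ref{lem:sizes}, they give that of Theorem~\ref{thm:coef} as well. The algorithmic statements follow from Lemmata~\ref{lem:sizes} and~\ref{lem:coherent}; for $\SA^\le(\Gamma)$ we try each cost from $0$ to $k$. Only Theorem~\ref{thm:rigid} remains to be proved.

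\section{An \FPT-algorithm for rigid networks}

The proof has four steps.
\begin{enumerate}
\item A rigid network is turned into a spin system on a graph, in which the cheap pairs of each edge form a partial bijection (Subsection~\ref{sec:spin}).
\item We show how to sum over all small changes of one assignment, when only vertices of bounded degree may change (Subsection~\ref{sec:local}).
\item In a bag of an unbreakable decomposition, every assignment that matters is such a change of one of boundedly many assignments (Subsection~\ref{sec:bag}).
\item The bags are combined by dynamic programming (Subsection~\ref{sec:dp}).
\end{enumerate}

\subsection{Spin systems}\label{sec:spin}

A \emph{spin system} consists of a graph $G$, a set $\Sigma_v$ of states for each vertex, positive integer weights $\lambda_v$ on $\Sigma_v$, and for each edge $uv$ a function
\[
A_{uv}:\Sigma_u\times\Sigma_v\to\{0,1,t,t^2,\dots\}.
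\]
A pair of states is \emph{good} if its entry is $1$. We require the good pairs of each edge to form a partial bijection. An edge is good under an assignment if it receives a good pair. The partition function is
\[
Z=\sum_\psi\ \prod_v\lambda_v(\psi(v))\prod_{uv}A_{uv}(\psi(u),\psi(v)).
\]

\begin{lemma}\label{lem:spin}
From a rigid network as in Theorem~\ref{thm:rigid}, one can construct a spin system with at most $d^r$ states per vertex such that $Z=\sum_jW_j\,t^{rj}$.
\end{lemma}

\begin{proof}
Factors with empty scope are constants, and can be set aside. Let $G$ be the incidence graph between nodes and factors. A node keeps its states, each with weight $1$. The states of a factor are its tuples with a positive entry, weighted by that entry.

For each factor $h$, choose positive integers $j_{h,u}$, one for each node $u$ in its scope, with sum $r$. On the edge $hu$, a tuple and a state of $u$ get the entry $0$ if they disagree at $u$. If they agree, they get $1$ when the tuple is regular and $t^{j_{h,u}}$ when it is not. By rigidity, the good pairs form a partial bijection. Each irregular factor contributes exactly $t^r$.
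\end{proof}

So it suffices to compute $Z$ in the ring $\mathcal R=\mathbb Q[t]/(t^{K+1})$, where $K=rk$. An element of $\mathcal R$ is invertible if and only if its constant term is non-zero. As $Z$ is multiplicative over components, we assume that $G$ is connected. From now on $d$ denotes the maximum number of states of a vertex of $G$.

\subsection{Summing over small changes}\label{sec:local}

\begin{lemma}\label{lem:local}
Let $B$ be a set of vertices with at most $d$ states each, let $c$ be an assignment on $B$, and let $U\subseteq B$. Let $F_1,\dots,F_m$ be functions of assignments on $B$, with values in $\mathcal R$ that have integer coefficients. Suppose that
\begin{itemize}
\item each $F_h$ is given by a table on a scope of at most $\sigma$ vertices;
\item each vertex of $U$ lies in at most $\delta$ of the scopes;
\item each $F_h(c)$ is invertible.
\end{itemize}
Consider the assignments $\psi$ that differ from $c$ on at most $q$ vertices, all of them in $U$. The sum of $\prod_hF_h(\psi)$ over these $\psi$ can be computed in \FPT\ time with parameters $K,d,\sigma,\delta,q$.
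\end{lemma}

\begin{proof}
Take an indeterminate $\zeta_v$ for each $v\in U$. For $S\subseteq U$ put
\[
P_S=\sum_\psi\ \prod_{v:\,\psi(v)\ne c(v)}\zeta_v\ \prod_h\frac{F_h(\psi)}{F_h(c)},
\]
where $\psi$ ranges over the assignments that agree with $c$ outside $S$. The constant term of $P_S$ is $1$, so $\log P_S$ is a well-defined power series over $\mathcal R$. Setting $\zeta_v=0$ for all $v\notin S$ turns $P_U$ into $P_S$. Hence a monomial whose set of variables is $S$ has the same coefficient in $\log P_U$ as in $\log P_S$.

Call two vertices of $U$ adjacent if they lie in a common scope. If $S$ is the union of two non-empty disjoint sets $S_1,S_2$ with no adjacency between them, then $P_S=P_{S_1}P_{S_2}$. In that case $\log P_S=\log P_{S_1}+\log P_{S_2}$ has no monomial that involves all of $S$.

The terms of $\log P_U$ of degree at most $q$ therefore come from connected sets $S$ with $|S|\le q$. Each such set is covered by a walk of length less than $2q$, so there are at most $|U|(\sigma\delta+1)^{2q}$ of them, and they can be listed. For each of them we compute $P_S$ by exhaustive search and take its logarithm up to degree $q$. This gives $\log P_U$ up to degree $q$.

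Substitute one indeterminate $\zeta$ for all the $\zeta_v$, and exponentiate modulo $\zeta^{q+1}$. The sum of the coefficients of the result, multiplied by $\prod_hF_h(c)$, is the required number.

Let $\Pi$ be $q!$ times the product of the constant terms of the $F_h(c)$. All denominators that occur divide a power of $\Pi$ whose exponent is bounded in terms of the parameters. So the lengths of the numbers stay within the time bound.
\end{proof}

\subsection{One unbreakable bag}\label{sec:bag}

Apply Proposition~\ref{prop:dec} to $G$, with $2K$ in place of $K$. We may assume that $q\ge2$. For a node $p$, let $G_p$ be $G[\cone(p)]$ without the edges that have both ends in $\adh(p)$. By the first property of the decomposition, $G_p$ is connected. For an assignment $\alpha$ on $\adh(p)$, define
\[
M_p(\alpha)=\sum_\psi\ \prod_{v\in\cone(p)\setminus\adh(p)}\lambda_v(\psi(v))\prod_{uv\in E(G_p)}A_{uv}(\psi(u),\psi(v))\ \in\mathcal R,
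\]
where $\psi$ ranges over the extensions of $\alpha$ to $\cone(p)$.

Call a function with values in $\mathcal R$ \emph{rigid} if any two distinct tuples at which it is invertible differ in every coordinate. Unary functions and the functions $A_{uv}$ are rigid. So is a product of rigid functions with the same scope.

\begin{lemma}\label{lem:table}
$M_p(\alpha)$ is invertible if and only if $\alpha$ has an extension under which all edges of $G_p$ are good. The function $M_p$ is rigid.
\end{lemma}

\begin{proof}
The first statement holds because all weights are positive. Take two assignments under which all edges of $G_p$ are good. If they agree on one end of an edge, they agree on the other. Since $G_p$ is connected, they agree everywhere or nowhere.
\end{proof}

\begin{lemma}\label{lem:bag}
Given $M_{p'}$ for all children $p'$ of $p$, one can compute $M_p$ in \FPT\ time with parameters $K$ and $d$.
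\end{lemma}

\begin{proof}
Let $B=\bag(p)$. Consider the following functions of an assignment on $B$:
\begin{itemize}
\item $M_{p'}$ for each child $p'$;
\item $A_{uv}$ for each edge $uv$ of $G_p$ with both ends in $B$;
\item $\lambda_v$ for each $v\in B\setminus\adh(p)$.
\end{itemize}
Every edge of $G_p$ is accounted for by exactly one of them. Multiply together the functions that have the same scope, and call the results $F_1,\dots,F_m$. They are rigid, and their scopes are distinct and have size at most $q$. Moreover, $M_p(\alpha)$ is the sum of $\prod_hF_h(\psi)$ over the assignments $\psi$ on $B$ that extend $\alpha$.

If $|B|\le q$, we compute this sum directly. Otherwise fix a set $X$ of $q+1$ vertices with $\adh(p)\subseteq X\subseteq B$. It suffices to compute, for each assignment $\xi$ on $X$, the sum over the $\psi$ that extend $\xi$. Call such a $\psi$ \emph{relevant} if $\prod_hF_h(\psi)\neq0$ in $\mathcal R$. A relevant $\psi$ has an extension $\bar\psi$ to $\cone(p)$ under which at most $K$ edges of $G_p$ are not good.

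Use Proposition~\ref{prop:ulc} to find an assignment $c$ on $\cone(p)$ that extends $\xi$ and under which at most $K$ edges of $G_p$ are not good. If there is none, then no $\psi$ is relevant and the sum is $0$. By Lemma~\ref{lem:table}, at most $K$ of the values $F_h(c)$ are not invertible.

Let $\psi$ be relevant, and let $P$ be the set of vertices on which $\bar\psi$ and $c$ differ. We make two observations.

\emph{First, $|P\cap B|\le q$.} An edge between $P$ and $\cone(p)\setminus P$ has an end outside $\adh(p)$, so it belongs to $G_p$. It cannot be good under both $\bar\psi$ and $c$. Hence there are at most $2K$ such edges. The side $\cone(p)\setminus P$ contains the $q+1$ vertices of $X$. So the third property of the decomposition gives $|P\cap B|\le q$.

\emph{Second, each $v\in P\cap B$ lies in at most $\delta=2^q+2K$ scopes.} At most $2^q$ scopes are contained in $P\cap B$. On any other scope through $v$, the assignments $\psi$ and $c$ agree at one vertex and differ at $v$. By rigidity, one of $F_h(\psi)$ and $F_h(c)$ is then not invertible. This happens for at most $K$ indices with $c$. It happens for at most $K$ indices with $\psi$, because the product of the $F_h(\psi)$ is not divisible by $t^{K+1}$.

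Let $U$ be the set of vertices of $B\setminus X$ that lie in at most $\delta$ scopes. Let $\mathcal D$ be the set of assignments on $B$ that differ from $c$ on at most $q$ vertices, all of them in $U$. Every member of $\mathcal D$ extends $\xi$, and every relevant assignment belongs to $\mathcal D$. So the sum that we want is
\[
\sum_{\psi\in\mathcal D}\prod_hF_h(\psi).
\]

To apply Lemma~\ref{lem:local}, replace $F_h$ by $F_h+x$ for the at most $K$ indices where $F_h(c)$ is not invertible. The sum over $\mathcal D$ becomes a polynomial in $x$ of degree at most $K$. For $x=1,\dots,K+1$ all the functions are invertible at $c$, so Lemma~\ref{lem:local} evaluates this polynomial there. Interpolation gives its value at $x=0$.
\end{proof}

\subsection{The dynamic programming}\label{sec:dp}

We compute the functions $M_p$ from the leaves to the root with Lemma~\ref{lem:bag}. Each has at most $d^q$ entries. The coefficients of an entry are non-negative integers, bounded by $\prod_v\sum_{a\in\Sigma_v}\lambda_v(a)$, so their length is polynomial in the size of the system. At the root the adhesion is empty, and the only entry is $Z$ modulo $t^{K+1}$. By Lemma~\ref{lem:spin}, its coefficients give $W_0,\dots,W_k$. This proves Theorem~\ref{thm:rigid}.

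\section{Further research}

Our hardness proofs use weights to keep the classes of variables apart. They give hardness with unit weights when $\Gamma$ contains equality, but not for every incoherent language. Where is the boundary for unit weights in general? An answer would extend the theorem of Bulatov and Marx~\cite{BM} with no change of model.

We have classified finite costs only. Rigid networks allow forbidden tuples, as Corollary~\ref{cor:cuts} shows. However, the reductions of the previous sections need certain violations to be possible. With infinite costs there are further tractable cases, among them all the tractable languages of~\cite{BM} with unit weights, used as hard constraints.

Finally, we made no attempt to optimize the dependence on $k$. In view of~\cite{AKW,Kumabe}, it is natural to ask whether $\Coef(\Gamma)$ can be solved in $2^{O(k)}N^{O(1)}$ steps for every coherent $\Gamma$.

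\end{document}
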